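# Traveling tournaments: an approximation scheme in fixed dimension, and NP-hardness for trips of length two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open questions about the traveling tournament problem. First, for every fixed trip length, the problem and its bipartite version have an efficient polynomial-time approximation scheme in Euclidean space of fixed dimension, on the sphere, and in doubling metrics. In these spaces the classical independent lower bound is asymptotically exact. Second, the problem with trips of length at most two is strongly NP-hard. This was the only fixed trip length whose complexity was unknown. We also improve the approximation ratio for trip length three in arbitrary metrics to $64/43+\varepsilon$, from $139/87+\varepsilon$ for one league and $3/2+\varepsilon$ for two.

## 1. Introduction

In the traveling tournament problem TTP-$k$ [5], an even number $n$ of teams have homes in a metric space with distance $w$. Homes may coincide. A *schedule* has $2(n-1)$ days and obeys these rules.

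- Every team plays once a day and visits every other team exactly once.
- No two teams meet on consecutive days.
- No team has more than $k$ consecutive home games or $k$ consecutive away games.

A maximal sequence of away games is a *trip*: the team leaves home, visits the hosts in order, and returns. The goal is to minimize total travel, and OPT denotes the minimum. In the bipartite problem BTTP-$k$ there are two leagues of $n$ teams, and only the games between the leagues are played, over $2n$ days. The standard case is $k=3$.

The *independent lower bound* ILB lets each team choose its cheapest set of trips, ignoring all other teams. Each team's problem is then capacitated vehicle routing with unit demands and capacity $k$.

### Previous results

**Arbitrary metrics.** For BTTP-3, Hoshino and Kawarabayashi [10] obtained ratio $2+\varepsilon$ when $3\mid n$. Zhao and Xiao [16], whose paper is our starting point, obtained $3/2+\varepsilon$ for all $n$. For TTP-3, the ratio $5/3+\varepsilon$ of Yamaguchi et al. [15] was improved to $139/87+\varepsilon\approx1.598$ by Zhao, Xiao and Xu [21].

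**Approximation schemes.** TTP-$k$ is APX-hard for every fixed $k\ge3$ [17]. For these $k$, a scheme was known for teams on a line [18]. Whether one exists for Euclidean distances is posed as an open question in [17].

**Complexity.** TTP-$k$ is NP-hard for $k=3$ [13], for each fixed $k>3$ [2], and with no bound on trip length [1]. TTP-1 is infeasible. TTP-2 has $(1+O(1/n))$-approximations [11, 14, 20], but its complexity has repeatedly been recorded as open [3, 19, 20, 21].

### New results

Fix $d\ge2$. Say that a class of metrics has *dimension at most $d$* if, among any $j\ge2$ points of diameter $\lambda$, two are within distance $O(\lambda j^{-1/d})$. By pigeonhole, this includes $\mathbb R^d$, metrics of doubling dimension at most $d$, and great-circle distances (with $d=2$).

**Theorem 1.** In metrics of dimension at most $d$, the following hold for both TTP-$k$ and BTTP-$k$.

(a) Let $3\le k\le n^{1/d}$. Given any vehicle-routing solution for each team, of total length $\Lambda$, one can compute in polynomial time a schedule of cost at most
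$$\Big(1+O\big((k/n^{1/d})^{1/4}\big)\Big)\Lambda .$$
In particular, $\mathrm{OPT}=(1+o(1))\,\mathrm{ILB}$ whenever $k=o(n^{1/d})$.

(b) For fixed $k\ge3$ and $\varepsilon>0$, a $(1+\varepsilon)$-approximation can be computed in time $O_{k,d,\varepsilon}(1)\cdot n^{O(1)}$.

**Theorem 2.** TTP-2 is strongly NP-hard, even for metric distances. In particular, it has no fully polynomial-time approximation scheme unless P = NP.

**Theorem 3.** In arbitrary metrics, TTP-3 and BTTP-3 have polynomial-time algorithms with ratio $64/43+O(1/n)$. Here $64/43<1.489$.

All algorithms are deterministic. Theorem 1(a) also transfers any vehicle-routing approximation scheme, such as the Euclidean one announced in [6], to tournaments with $k=o(n^{1/d})$. We do not obtain a scheme for larger $k$.

Sections 2–4 prove Theorems 1 and 3. Section 5 proves Theorem 2 and can be read independently. Instances of bounded size are solved by enumeration, so we assume $n\ge10$.

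## 2. Scheduling a common itinerary

Let $X$ be the visitors and $Y$ the hosts, with $|X|=|Y|=n$. For TTP, both are the set of all teams. For BTTP they are the two leagues, and each argument is applied in both directions.

A *route* is a path $P=(y_1,\dots,y_j)$ in $Y$ with $1\le j\le k$, and $w(P)$ is its length. Put
$$\ell_x(P)=w(x,y_1)+w(P)+w(y_j,x).$$
An *itinerary* $\mathcal P$ is a partition of $Y$ into routes. Define
$$\ell_x(\mathcal P)=\sum_{P\in\mathcal P}\ell_x(P),\qquad \psi_x=\min_{\mathcal P}\ell_x(\mathcal P),\qquad \Phi(\mathcal P)=\sum_{x\in X}\ell_x(\mathcal P).$$
ILB is the sum of $\psi_x$ over all teams. In TTP, counting $x$ among its own hosts does not change $\psi_x$.

Write $\delta(x)=\sum_{y\in Y}w(x,y)$, $\delta(y)=\sum_{x\in X}w(x,y)$ and $W=\sum_{x\in X}\delta(x)$. The triangle inequality gives the radial bound [8]
$$\ell_x(P)\ge\frac2k\sum_{y\in P}w(x,y).\tag{1}$$
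Thus any choice of itineraries for the teams in $X$ has total length at least $2W/k$.

Earlier constructions [16, 21] use packings of paths or cycles of equal size. The following version of the circle method accepts any itinerary.

**Proposition 4.** Let $k\ge3$. Given an itinerary $\mathcal P$, one can compute in polynomial time a TTP-$k$ schedule of cost at most $(1+O(k/n))\Phi(\mathcal P)$. The same holds for BTTP-$k$, given an itinerary for each league and adding their two values of $\Phi$.

*Proof.* Deleting a host from its route does not increase $\Phi$. Appending a host $y$ to a route, or making it a new route, adds at most $2\delta(y)$. Hence rearranging a bounded number of hosts of smallest $\delta$ costs $O(W/n)=O(k/n)\Phi$.

We first build a cyclic sequence of rounds $\Gamma_t$, $t\in\mathbb Z_N$, in which every two opponents meet once and all home and away runs have length at most $k$.

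*Two leagues.* In each league, remove the two teams of smallest $\delta$ and put them in one or two new routes, so that the number of routes is even. Set $N=n$. Label each league by $\mathbb Z_N$, route after route, and number its routes in order.

In $\Gamma_t$, team $x$ meets team $y=t-x$, and $x$ is away exactly when their route numbers have even sum. Every team then meets the opposing routes in cyclic order, alternately at home and away.

*One league.* Remove the ten teams of smallest $\delta$ and call one of them $\infty$. Merge singleton routes in pairs, which does not increase $\Phi$. If a singleton remains, append another removed team to it. Split the other eight or nine removed teams into three or four routes of size two or three, so that the total number $r$ of routes is odd.

Set $N=n-1$, and label the teams other than $\infty$ by $0,\dots,N-1$, route after route. In $\Gamma_t$, team $u$ meets $t-u$, or meets $\infty$ if $2u=t$ in $\mathbb Z_N$. Choose venues as follows.

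- A team of route $i$ visits the teams of route $j\ne i$ exactly when $(j-i)\bmod r$ is odd.
- Within a route, each team visits its predecessors.
- Against $\infty$, the first team of each route is away and the last is at home.

A team $u\ne\infty$ meets the other routes alternately away and at home. It hosts the route before its own and visits the route after it. In between, it meets its own route and $\infty$, beginning with an away game and ending with a home game. So its runs have length at most $k$, and each other route is exactly one run.

It remains to fix the other games against $\infty$. Along each route, let the venues of its teams alternate A, H, A, H, and so on, where A means away and H means home. A route of odd size needs one repeated letter. Put AA on its first edge $(u,u+1)$ if $u\le n/2-2$. Otherwise put HH on its last edge.

Four consecutive opponents of $\infty$ have the form $u,\ u+n/2,\ u+1,\ u+n/2+1$. A run of four would therefore give two edges with the same repeated letter whose indices differ by $n/2$ or $n/2-1$. But the AA edges have indices in $[0,n/2-2]$, and the HH edges in $[n/2-1,n-3]$. So $\infty$ has runs of length at most three.

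*The season.* In either case choose $c\in\mathbb Z_N$ and, as in [19], play
$$\Gamma_{c+1},\dots,\Gamma_{c-1},\Gamma_c,\quad \overline\Gamma_{c-1},\overline\Gamma_c,\dots,\overline\Gamma_{c-2},$$
where a bar reverses venues. No opponents meet on consecutive days. A run crossing the midpoint has length exactly two, so the schedule is feasible.

For an upper bound, send every team home at the midpoint. Each half is then a cyclic schedule cut once. Cutting after a round adds at most twice the sum of the distances between its opponents. The two cuts therefore cost at most $4W/N$ on average over $c$, and we take the best $c$.

Apart from the cuts, each route is visited in one trip, which costs at most $\Phi$ in total. In TTP there are two further terms. A team $u$ on route $P$ pays at most $2w(P)+2w(u,\infty)$ for visiting its own route and $\infty$. Team $\infty$ pays at most $2\delta(\infty)$. These terms sum to at most $(2k/n)\Phi+4\delta(\infty)=O(k/n)\Phi$. ∎

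## 3. Fixed dimension: proof of Theorem 1

In dimension at most $d$, any $N$ points of diameter $\lambda$ have a spanning tree of length $O(\lambda N^{1-1/d})$. To see this, repeatedly join a closest pair and delete one of its two points. Doubling the tree gives a Hamiltonian path with the same bound.

Define the *excess* of a route by
$$e_x(P)=\ell_x(P)-\frac2k\sum_{y\in P}w(x,y).$$
By (1) and the triangle inequality,
$$e_x(P)\ge0,\qquad |e_x(P)-e_z(P)|\le4w(x,z).\tag{2}$$

For every $y\in P$ we have $\ell_x(P)\le2w(x,y)+2w(P)$. So $e_x(P)\le2w(P)$ if $P$ has exactly $k$ teams. Cut a path of length $L$, ending at $y_0$, into routes of $k$ teams and one possibly shorter last route. The total excess of these routes for $x$ is at most
$$2L+2w(x,y_0).\tag{3}$$

### Part (a)

Let $\mathcal P_x$, $x\in X$, be the given itineraries, and let $\Lambda$ be their total length. We may assume $W>0$. We build a common itinerary by keeping the long trips of one suitable team and rerouting all other hosts.

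Let $E_x$ be the total excess of $\mathcal P_x$ for $x$, and put $E=\sum_xE_x=\Lambda-2W/k$. Fix $0<\eta\le1/2$. At least $(1-\eta)n$ teams $z\in X$ satisfy $\delta(z)\le W/(\eta n)$. Choose one of these with minimum $E_z$. Then
$$nE_z\le(1+2\eta)E,\qquad \ell_z(\mathcal P_z)\le\frac{\Lambda}{\eta n},\qquad \sum_{x\in X}w(x,z)\le\frac{2W}{\eta n}.$$
The second inequality uses $\ell_z(\mathcal P_z)=E_z+2\delta(z)/k$. The third uses $n\,w(x,z)\le\delta(x)+\delta(z)$.

Set $\lambda=W/(\eta^3n^2)$, and keep the routes $P\in\mathcal P_z$ with $\ell_z(P)>\lambda$. There are at most $\Lambda/(\eta n\lambda)$ of them. By (2), their excess summed over all visitors is at most
$$nE_z+4\cdot\frac{\Lambda}{\eta n\lambda}\cdot\frac{2W}{\eta n}\le E+10\eta\Lambda .$$

All remaining hosts lie within $\lambda/2$ of $z$, so they have a Hamiltonian path of length $O(\lambda n^{1-1/d})$. Cut it into routes. By (3), their excess summed over all visitors is
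$$O\Big(\lambda n^{2-1/d}+n\lambda+\frac W{\eta n}\Big)=O\big(kn^{-1/d}\eta^{-3}\big)\Lambda .$$

For any itinerary, $\Phi$ equals $2W/k$ plus the total excess. Ours therefore satisfies
$$\Phi\le\big(1+O(\eta+kn^{-1/d}\eta^{-3})\big)\Lambda .$$
Take $\eta=\frac12(kn^{-1/d})^{1/4}$ and apply Proposition 4. ∎

### Part (b)

Once $n$ exceeds a constant depending on $k,d,\varepsilon$, the error in (a) is at most $\varepsilon$. So it suffices to approximate each $\psi_x$ within $1+O(\varepsilon)$. This follows by the method of Haimovich and Rinnooy Kan [8], which we include for completeness.

Let $r_1\ge r_2\ge\cdots$ be the distances from $x$ to the hosts, padded with zeros, and let $D=\sum_i r_i$. Put $j_0=\lceil(k/\varepsilon)^d\rceil$. Some $j\in[j_0,\,j_0e^{k/\varepsilon}]$ has $jr_j\le\varepsilon D/k$, since otherwise the harmonic sum would give $\sum_i r_i>D$.

Serve the set $O$ of the $j$ farthest hosts (all hosts, if $j\ge n$) optimally by enumeration, at cost $\psi(O)$. Let $I$ be the set of other hosts.

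Fewer than $2^{i+1}$ hosts have distance from $x$ in $(2^{-i-1}D,\,2^{-i}D]$. Together with $x$, they have a spanning tree of length $O(D2^{-i/d})$. Only ranges with $2^{i+1}>j_0$ meet $I$. Hence $I$ has a Hamiltonian path of length $O(Dj_0^{-1/d})=O(\varepsilon D/k)$. By (3), we obtain an itinerary of length at most
$$\psi(O)+\frac2k\sum_{y\in I}w(x,y)+O(\varepsilon D/k).$$

In an optimal itinerary, the routes meeting $O$ cost at least $\psi(O)$ and contain at most $kj$ hosts of $I$. Applying (1) to the other routes gives
$$\psi_x\ge\psi(O)+\frac2k\sum_{y\in I}w(x,y)-2jr_j .$$
Since $\psi_x\ge2D/k$, our itinerary has length at most $(1+O(\varepsilon))\psi_x$. ∎

## 4. Arbitrary metrics: proof of Theorem 3

Let $k=3$. A *cycle cover* is a spanning collection of disjoint cycles, each of length at least three. A maximum-weight cycle cover can be found in polynomial time by matching. The next lemma adds edges between the cycles of such a cover, an idea used for triangle packing by Hassin and Rubinstein [9].

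**Lemma 5.** Given edge weights $s\ge0$ on a complete graph, one can find in polynomial time disjoint paths of at most three vertices, of total weight at least $\frac{22}{43}s(\mathcal C)$ for every cycle cover $\mathcal C$ with no 4-cycle.

*Proof.* Compute a maximum-weight cycle cover, and call its 4-cycles *squares*. Let the squares have total weight $a$ and the other cycles total weight $b$, so $a+b\ge s(\mathcal C)$.

A cycle of length $q\ne4$ contains disjoint routes with $\lfloor2q/3\rfloor\ge4q/7$ edges. Choosing the best rotation in each such cycle gives an edge set $F$ with $s(F)\ge4b/7$.

Write $s(\mathcal C)=i+e$, where $i$ is the weight of the edges of $\mathcal C$ with both ends in the same square. Within a square these edges form a triangle or disjoint paths, so routes can capture two thirds of their weight. Our first solution consists of $F$ and the best routes on the vertex set of each square. Its weight is at least
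$$s(F)+\max\{a/2,\ 2i/3\}.\tag{4}$$

For the second solution, contract each square. For a vertex $u$ of a square $Q$, let $Q-u$ be the two-edge path left by deleting $u$, and put $\pi(u)=\max_{v\in Q}s(Q-v)-s(Q-u)$. For any other vertex $u$, let $\pi(u)$ be the weight of the edges of $F$ at $u$.

A matching $M$ in the contracted multigraph gives a solution consisting of:

- the edges of $M$;
- the path $Q-u$ in each square matched at $u$, and a heaviest path $Q-v$ in each unmatched square;
- the edges of $F$ disjoint from $M$.

Its weight is at least
$$V(M)=s(F)+\sum_Q\max_{v\in Q}s(Q-v)+\sum_{uv\in M}\big(s(uv)-\pi(u)-\pi(v)\big).$$
We maximize $V$ by weighted matching.

The edges counted by $e$ form a multigraph of maximum degree at most 8 after contraction. Shannon's theorem [12], that $\lfloor3\Delta/2\rfloor$ colours suffice to edge-colour a multigraph of maximum degree $\Delta$, splits them into 12 matchings.

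In each square, distribute the 12 colours among the four vertices, three each, so that each vertex gets the colours of its own edges. This shows that a square $Q$ contributes at least $s(Q)/2$ on average over the 12 matchings. Every other vertex is matched twice, so the average penalty outside squares is $s(F)/3$. Hence
$$\max_M V(M)\ge a/2+2s(F)/3+e/12.\tag{5}$$

Combine the two bounds in (4) and the bound (5) with coefficients $16/43$, $3/43$ and $24/43$. The better solution has weight at least
$$\frac{20a+35s(F)+2(i+e)}{43}\ge\frac{22}{43}s(\mathcal C).\qquad∎$$

*Proof of Theorem 3.* Make at most two hosts of smallest $\delta$ into singleton routes, so that the number of other hosts is divisible by three. This costs $O(1/n)\cdot\mathrm{ILB}$. Restrict $Y$, $W$ and $\delta(x)$ to the other hosts.

As in [16], turn an optimal itinerary of $x$ into a cycle cover $\mathcal C_x$. Close each three-team route into a triangle, and shortcut all shorter trips into one cycle. All cycle lengths are multiples of three, and
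$$w(\mathcal C_x)\le\psi_x,\qquad \delta(x)+\tfrac12w(\mathcal C_x)\le\tfrac32\psi_x .$$
For the second inequality, a route $P=(y_1,y_2,y_3)$ contributes at most $\ell_x(P)+w(x,y_2)\le\frac32\ell_x(P)$. For the shorter trips, both the sum of the distances from $x$ and the length of the cycle are at most their total cost.

Put $s(uv)=\delta(u)+\delta(v)-n\,w(u,v)\ge0$. Then $\Phi(\mathcal P)=2W-s(\mathcal P)$ and $s(\mathcal C_x)=2W-n\,w(\mathcal C_x)$. Let $Z=\sum_xw(\mathcal C_x)$. Lemma 5, averaged over $x$, gives an itinerary with
$$\Phi\le2W-\tfrac{22}{43}(2W-Z)=\tfrac{42}{43}\big(W+\tfrac Z2\big)+\tfrac1{43}Z\le\tfrac{64}{43}\sum_{x\in X}\psi_x .$$
Apply Proposition 4. ∎

## 5. TTP-2 is strongly NP-hard

For $k=2$, each team's routing problem is a matching problem. The hardness will come from conflicts between teams near the ends of the season.

### 5.1 The instance

We reduce from Exact Cover by 3-Sets [7], with $3q$ elements and $p\ge q$ triples. By taking three disjoint copies of an instance, we may assume that either there is an exact cover, or there are no $q-2$ disjoint triples.

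For each element or triple $o$, create a *pair* of *real* teams $a_o,b_o$. There are $m=3q+p$ pairs and $g=2m$ real teams. Put
$$h=100m^2,\qquad f=gh+2g-1,\qquad n=2fgh(h+1),\qquad T=2(n-1),$$
and add $n-g$ *dummy* teams. Also put
$$L=p+1,\qquad \beta=3qL+p-q,\qquad C=\beta+3p .$$

Define symmetric *savings*, for elements $u$ and triples $S$, by
$$s(a_ub_u)=L,\qquad s(a_Sb_S)=1,\qquad s(b_ub_S)=1\ \text{ if }u\in S .$$
All other savings are zero. Let $\pi=C$ on real teams and $\pi=0$ on dummies. For distinct teams set
$$w(y,z)=\pi(y)+\pi(z)-s(yz).$$
The dummies share a location, at distance $C$ from each real team. Distances between real teams lie in $[C,2C]$, so the triangle inequality holds. All numbers are polynomially bounded.

Given a schedule, associate a graph $M_x$ with each team $x$. It has an edge $yz$ for each *double* trip of $x$ to $y$ and $z$, and an edge $xy$ for each *single* trip to $y$. Every team other than $x$ has degree one in $M_x$. The degree $j_x$ of $x$ is odd.

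Team $x$ travels $\sum_yw(x,y)+w(M_x)$. The cost of the schedule is therefore $B_0+\sum_x\operatorname{loss}(x)$, where
$$B_0=\sum_{x,y}w(x,y)+n(gC-3qL-p),$$
$$\operatorname{loss}(x)=(j_x-1)\pi(x)+3qL+p-s(M_x).$$
We prove that total loss at most $\beta$ is achievable exactly when an exact cover exists.

(To make all homes distinct, multiply the distances by $2n^2$ and add one to every distance between distinct teams. A schedule has fewer than $2n^2$ moves, so the gap is preserved.)

Say that $x$ *breaks* $o$ if $a_ob_o\notin M_x$. A real team with $j_x\ge3$ has loss at least $2C-3p>\beta$. For every other team $x$, all real teams have degree one in $M_x$, and so
$$\operatorname{loss}(x)=L\cdot\#\{\text{elements broken by }x\}+\#\{\text{triples paid for by }x\}.\tag{6}$$
Here $x$ *pays for* $S$ if it breaks $S$ and $M_x$ has no edge $b_ub_S$ with $u\in S$.

### 5.2 A cheap schedule gives an exact cover

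Suppose the total loss is at most $\beta$. Then every real team has exactly one single trip. Reversing time preserves feasibility and every $M_x$, and we use this symmetry below.

Call a real team *rigid* if its home/away word begins with HAH and ends with A, or is the reverse of such a word. In the first case it has $n/2$ trips, hence $n/2$ home runs, which contain $n-1$ games. This forces the word $\mathrm{HA(HHAA)}^{n/2-1}$. Two teams with the same word never meet, so **there are at most two rigid teams**.

Fix a pair $\{a,b\}$, and let $K$ be the set of teams that break it. Call the members of $K\setminus\{a,b\}$ *outsiders*. A team outside $K\cup\{a,b\}$ visits $a$ and $b$ on consecutive days. A member of the pair that is not in $K$ makes its single trip to its partner.

**Lemma 6.** Let $\{y,z\}=\{a,b\}$. Suppose $y$ visits $z$ on day $t$ and is at home on a day $t'=t\pm1$. Then either an outsider visits $y$ on day $t'$, or $z\in K$ and its single trip is on day $t'$.

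*Proof.* The guest of $y$ on day $t'$ is not $z$, since opponents cannot meet on consecutive days. If the guest is not an outsider, it visits $z$ on a day adjacent to $t'$. Day $t$ is taken, so $z$ is at home on both sides of $t'$. Thus $z$ makes a single trip on day $t'$, and that trip is not to $y$. ∎

**Lemma 7.** The set $K$ is nonempty. If $K=\{x\}$, then either $x$ is a rigid member of the pair, or $x$ is an outsider that visits the two members on days $2$ and $T-1$.

*Proof.* Suppose $|K|\le1$ and $a,b\notin K$. Both games between $a$ and $b$ are single trips. By Lemma 6, the traveling team hosts an outsider on every day adjacent to such a game. So an outsider exists, the two games are on days $1$ and $T$, and the outsider visits on days $2$ and $T-1$.

Now suppose $K=\{z\}$, where $\{y,z\}=\{a,b\}$. By Lemma 6, every day adjacent to the single trip of $y$ is the day of the single trip of $z$. Up to reversal, $y$ therefore visits $z$ on day 1, and the word of $z$ begins with HAH.

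Team $z$ visits $y$ during a double trip. By Lemma 6, no home day of $z$ is adjacent to that visit. So the visit is on day $T$, and $z$ is rigid. ∎

**Lemma 8.** Suppose neither $a$ nor $b$ is rigid. Suppose each $x\in K$ visits teams outside $\{a,b\}$ on both days $2$ and $T-1$, and one of these two teams is adjacent to $b$ in $M_x$. Then $|K|\ge3$.

*Proof.* The hypothesis has two consequences.

- A member of $K\setminus\{b\}$ visits $b$ on day $1$, $3$, $T-2$ or $T$, in a double trip containing day $2$ or $T-1$.
- If $b\in K$, its single trip is on day $2$ or $T-1$.

Lemma 7 excludes $|K|\le1$. We exclude the four cases with $|K|=2$. In them, $x$ denotes an outsider.

*Case 1: $K=\{a,b\}$.* We may assume that the word of $b$ begins with HAH. Since $b$ is not rigid, it is also at home on day $T$. On one of days $1$ and $T$ its guest is not $a$. That guest must visit $a$ on day $2$ or $T-1$, when $a$ is away.

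*Case 2: $K=\{b,x\}$.* Again assume that $b$ begins with HAH and is at home on day $T$. It is then away on days $T-2$ and $T-1$. Its visit to $a$ is adjacent to one of its home days, and by Lemma 6 its guest on that day is $x$. Since $b$ does not visit $a$ on day $2$ or $T-1$, team $x$ visits $b$ on day 3, and $b$ visits $a$ on day 4.

By Lemma 6, each day adjacent to the single trip of $a$ is day 2 or the day on which $x$ visits $a$. So this trip is on day $1$, $3$ or $T$. On day 3, $b$ already hosts $x$. Day $T$ would put $x$ at $a$ on day $T-1$. Day 1 makes $a$ a host on days 2 and 4, which forces a second single trip on day 3.

*Case 3: $K=\{a,x\}$.* Let $b$ visit $a$ on day $t$. This is a single trip, and $t\notin\{2,T-1\}$. By Lemma 6, each day adjacent to $t$ is the day on which $x$ visits $b$, or the day of the single trip of $a$. Up to reversal, $t=1$ or $t=4$.

If $t=1$, then $a$ begins with HAH. Since $a$ is not rigid, it is at home on day $T$, and it visits $b$ on day $T-2$. By Lemma 6, $x$ visits $a$ on day $T-3$. The guest of $a$ on day $T$ is thus neither $x$ nor $b$, so it visits $b$ on day $T-1$. Now $b$ is at home on days $T-2$ and $T-1$, which forces a second single trip on day $T$.

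If $t=4$, then $x$ visits $b$ on day 3 and is at home on day 1. Team $b$ has no earlier single trip, so it begins with AAH. Team $a$ is away on day 2, so it is at home on day 1 or day 3. Its guest on that day is neither $x$ nor $b$, and must visit $b$ on day 2 or day 4. But $b$ is away on both days.

*Case 4: two outsiders.* By Lemma 6, no game between $a$ and $b$ is on day $1$ or $T$. Hence the outsiders visit each member of the pair on the two days adjacent to its single trip. For $\{y,z\}=\{a,b\}$ it follows that:

$(*)$ Whenever $y$ hosts a team other than $z$, team $z$ is at home on an adjacent day.

Let $t$ be the first day on which the two words differ, with $y$ at home and $z$ away.

- If $t=1$, then $(*)$ gives $z$ a single trip on day 1, which is not to $y$.
- If both are at home on day $t-1$, then neither is at home on day $t-2$. So $(*)$ fails on day $t-1$.
- If both are away on day $t-1$, then neither is away on day $t-2$. So $y$ makes a single trip while $z$ is away.

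Each possibility is a contradiction. ∎

By Lemma 7, every element is broken. Since $\beta<(3q+1)L$, formula (6) shows that each element is broken exactly once, and that at most $p-q$ triples are paid for. So at least $q$ triples are *free*, meaning that nobody pays for them.

If $x$ breaks a free triple $S$, then $b_ub_S\in M_x$ for some $u\in S$. Say that $S$ *uses* $u$. Then $x$ is the unique team that breaks $u$. Thus each element is used by at most one triple, and different teams breaking $S$ give different elements.

Discard a free triple if its pair, or the pair of an element it uses, contains a rigid team. This discards at most two triples. By Lemma 7, every remaining free triple satisfies the hypothesis of Lemma 8, so it uses all three of its elements. We have found $q-2$ disjoint triples. Therefore an exact cover exists.

### 5.3 An exact cover gives a cheap schedule

Fix an exact cover. Call the pairs of its triples *hubs* and all other pairs *simple*. We first schedule all games of the real teams in a shorter season. We then complete this partial schedule using more dummies.

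#### Step 1: home/away words

Let $R$ be the set of real teams and $D$ a set of $gh$ dummies. The short season has $T_0=2(g+gh-1)$ days. Divide it into *weeks* of four days, followed by two final days.

Write each pair as $(y,z)=(a_o,b_o)$, with one exception. For each triple $S=\{u,u',u''\}$ in the cover, put $(y,z)=(b_{u''},a_{u''})$ for its third element.

Each pair follows the rows of its table in order. Numbered rows, called *states*, are repeated. The other rows occur once. A *link* such as $y_1z_2$ reserves two home games for one visitor: at $y$ on day 1 of the week and at $z$ on day 2. Day 5 means the first day after the week. A *loose* home game is reserved for a team that breaks the pair.

| Simple pair | $y$ | $z$ | Links | Other games |
|---|---|---|---|---|
| first week | HHAA | AHHA | $y_2z_3$ | $z$ visits $y$ on day 1; $z_2$ loose |
| **I** | HHAA | AHHA | $y_1z_2,\ y_2z_3$ | |
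| **II** | HAAH | AHHA | $y_1z_2,\ z_3y_4$ | |
| change | HAAH | AHAA | $y_1z_2,\ y_4z_5$ | |
| **III** | HAAH | HHAA | $y_1z_2,\ y_4z_5$ | |
| final days | HA | HH | | $y_1$ loose; $y$ visits $z$ on day 2 |

| Hub | $y$ | $z$ | Links | Other games |
|---|---|---|---|---|
| first week | HHAA | HAHH | $z_4y_5$ | $z$ visits $y$ on day 2; $y_1,z_1,z_3$ loose |
| **IV** | HHAA | AAHH | $y_2z_3,\ z_4y_5$ | |
| change | HHAH | AAHH | $z_4y_5$ | $y$ visits $z$ on day 3; $y_2,y_4$ loose |
| **V** | HAAH | AAHH | $z_3y_4,\ z_4y_5$ | |
| change | HAAH | AAHA | $z_3y_4$ | |
| **II** | HAAH | AHHA | $y_1z_2,\ z_3y_4$ | |
| final days | AA | AH | | $z_2$ loose |

Reading down the tables verifies three facts.

- Each word has equally many H's and A's, and no run of three.
- Each team's only single trip is to its partner.
- Each home game is the partner's visit, is loose, or belongs to exactly one link.

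Let the pairs change state one at a time, in four stages:

1. all simple pairs go from I to II;
2. all hubs go from IV to V;
3. all hubs go from V to II;
4. all simple pairs go from II to III.

Leave at least $10m^2$ weeks before, between and after these $2m$ changes. The choice of $h$ allows this.

#### Step 2: opponents of the real teams

In each state, double trips and links start on the following days of the week.

| State | I | II | III | IV | V |
|---|---|---|---|---|---|
| trip of $y$ | 3 | 2 | 2 | 3 | 2 |
| trip of $z$ | 4 | 4 | 3 | 1 | 1 |
| links | 1, 2 | 1, 3 | 1, 4 | 2, 4 | 3, 4 |

Consider two pairs. When their states are {I, II} or {IV, V}, each $y$-team has a trip that coincides with a link of the other pair. The same holds for both $z$-teams in states {II, III} or {V, II}, and for all four teams in states {II, IV}.

Our order of changes therefore gives each real team a long interval in which it can visit any specified other pair along a link. Choose these $2m(m-1)$ visits greedily, at least three weeks apart.

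Next, choose a different dummy $x_o\in D$ for every simple pair $o$. It takes the two loose games of that pair, on days $2$ and $T_0-1$. For a hub $S=\{u,u',u''\}$, let $\sigma$ be the day on which $a_S$ visits $b_S$. Assign the six loose games of the hub so that the three dummies make these visits, with days in parentheses:

- $x_u$: $b_S(1)$, $b_u(2)$, $a_S(\sigma-1)$, $a_u(T_0-1)$;
- $x_{u'}$: $b_{u'}(2)$, $b_S(3)$, $a_S(\sigma+1)$, $a_{u'}(T_0-1)$;
- $x_{u''}$: $a_S(1)$, $a_{u''}(2)$, $b_{u''}(T_0-1)$, $b_S(T_0)$.

Each of these dummies visits $b_S$ and the $b$-team of its element in one trip. By (6), its loss will be $L$. The dummy assigned to a triple outside the cover will have loss 1. No other team will break any pair, so the total loss will be exactly $\beta$.

There remain $3m$ assignment tasks. For each pair, assign its unused links bijectively to the members of $D$ that do not break it. For each real team, assign its unused away days bijectively to $D$. The counts agree because each real team has $g+gh-1$ home days and equally many away days.

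An *event* of a dummy is either a two-day visit to real teams or an isolated game against a real team. We can keep the starting days of each dummy's events more than 20 days apart. This already holds for the events above. Perform the tasks one at a time. In a task, earlier events forbid at most $200m$ slots for any dummy and at most $200m$ dummies for any slot. Both sides have size at least $gh-3>400m$, so Hall's theorem gives a perfect matching.

We now have all games involving $R$ in the short season, and no opponents meet on consecutive days. Call this partial schedule the *template*.

#### Step 3: filling the template

Cut the template between two weeks in which all pairs are in state II. No link crosses this cut. We will insert *rounds* of $2g$ days there.

A *day pair* consists of days $2i-1$ and $2i$. It is *balanced* for a team if the team plays one home game and one away game in it. A sequence of balanced day pairs contains no run of three.

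For each $x\in D$, extend its venues to a word on the template days and the first and last inserted rounds. Make each day pair balanced, except around an event that fills a whole day pair. Place such an event, shown in bold, in the frame

AH **AA** HH AH,

omitting the first or last day pair if it lies outside the season. For an event on the last two days of the season, use HA HH **AA** instead. The frames are disjoint and create no run of three.

Apart from its events, $x$ now has exactly $f$ home days and $f$ away days. By Hall's theorem, match each such home day to a nonadjacent such away day. Number the matched couples by $\mathbb Z_f$.

Take $2f$ copies of the template, indexed by $(c,+)$ and $(c,-)$ for $c\in\mathbb Z_f$. Reverse all venues in the minus copies. On both days of the $i$th couple of $x$, let copy $(c,+)$ of $x$ play copy $(c+i,-)$ of $x$. Their venues are opposite, and each visits the other once.

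Call the result a *system*, and take $h$ disjoint systems. One plus copy of $R$ consists of the actual real teams. All other teams are dummies. There are $2fh(g+gh)=n$ teams in all, and every team now plays on every template day.

#### Step 4: the remaining games

We use the theorem of Chetwynd and Hilton [4]: a regular simple graph of even order $N$ and degree at least $6N/7$ decomposes into perfect matchings.

Within a system, consider the $2fgh$ teams in copies of $D$. Each has played $f$ of the others, both at home and away. The graph of unplayed opponents is regular of degree
$$2fgh-1-f=gt,\qquad\text{where } t=2fh-h-2 .$$
Decompose it into perfect matchings and group them in twos. For each group $F,F'$, orient the cycles of $F\cup F'$ cyclically, with arcs pointing from visitor to host. Play $F$ and $F'$, and then play them again with venues reversed. All day pairs are balanced. For these teams, this fills inserted rounds $2,\dots,t+1$.

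Now partition all teams into *blocks* of size $g$. Each copy of $R$ is an *$R$-block*, and each copy of $D$ is split into $h$ blocks. A *meeting* of two blocks consists of all games between them and takes one round. We construct meetings in Step 5.

In rounds $1,\dots,t+1$ and in the last round, let the $2fh$ $R$-blocks meet according to $t+2$ disjoint perfect matchings.

At this point all games within blocks are scheduled. Each block has completed its games against exactly $2fh$ other blocks, and has played none against the rest. There are $2fh(h+1)$ blocks, so the remaining graph on blocks also decomposes into perfect matchings. Insert one round for each of them, before the last round.

The real block has $h-1\ge2$ $R$-blocks among its remaining opponents. Order the new rounds so that it meets an $R$-block in the first and in the last of them.

#### Step 5: meetings of blocks

Split each dummy block into halves $U$ and $V$ of size $m$.

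*Two dummy blocks.* For two $m$-sets $P,Q$, partition $P\times Q$ into perfect matchings $F_i$, $i\in\mathbb Z_m$. For $i=0,\dots,m-1$, let $P$ visit $Q$ along $F_i$, and on the next day let $Q$ visit $P$ along $F_{i-1}$. Since $m\ge3$, no opponents meet on consecutive days.

For blocks $U\cup V$ and $U'\cup V'$, run this schedule simultaneously for $(U,V')$ and $(U',V)$. After its first two days, insert the corresponding schedule for $(U,U')$ and $(V,V')$. All day pairs are balanced. The $U$-halves begin and end with AH, and the $V$-halves begin and end with HA.

*The real block and a dummy block.* The round has $m$ weeks, and all real pairs stay in state II. In week $j$, the $i$th real pair $(y,z)$ plays the members $u\in U$ and $v\in V$ of index $i+j$ modulo $m$:

| Day 1 | Day 2 | Day 3 | Day 4 |
|---|---|---|---|
| $u$ visits $y$ | $u$ visits $z$ | $y$ visits $u$ | $z$ visits $u$ |
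| $z$ visits $v$ | $y$ visits $v$ | $v$ visits $z$ | $v$ visits $y$ |

Each dummy visits each real pair in one trip. Members of $U$ have word $(\mathrm{AAHH})^m$, and members of $V$ have word $(\mathrm{HHAA})^m$.

*Boundaries.* These two words create no run of three next to a meeting of two dummy blocks. By the ordering in Step 4, each opponent of the real block has such meetings on both sides, except in the first and last inserted rounds.

In those two rounds the opponents are two different $R$-blocks, and each is adjacent to the template on one side. There, half of its teams have the week HAAH and half have AHHA. For the first opponent, let $U$ be the half that ends with H before the cut. For the last opponent, let $U$ be the half that resumes with A after the cut. Every other boundary lies between balanced day pairs or was handled in Step 3. So there are no runs of three.

Every game is scheduled exactly once. The two games between any two teams belong to the same part of the construction, where they are on nonconsecutive days. The schedule is therefore feasible.

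The insertion adds no single trip of a real team and breaks no pair. The total loss is thus $3qL+p-q=\beta$. Together with Section 5.2, this proves Theorem 2. ∎
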